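\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathcal F}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\problem}[4]{\medskip\noindent\fbox{\parbox{.97\linewidth}{%
\textsc{#1}\hfill Parameter: #2\\ \emph{Input:} #3\\ \emph{Task:} #4}}\medskip}

\title{Simpler Dynamic Algorithms for Parameterized Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alman, Mnich and Vassilevska Williams proved that ten classical $\mathsf{NP}$-hard
problems have dynamic fixed-parameter algorithms. We give a simpler proof of their
theorem, with all of its time bounds. One short kernel construction serves
{\sc $d$-Hitting Set} and three covering problems in graphs. For {\sc Feedback Vertex
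Set} we measure progress by cycle rank, so that no reduced graph has to be maintained.
For {\sc $k$-Path} we repair an elimination order by depth-first search, which gives
deterministic worst-case update time $k!\,2^{O(k)}\log n$ without dynamic connectivity.
\end{abstract}

\section{Introduction}

A dynamic algorithm answers queries about an input that changes in small steps. For an
$\mathsf{NP}$-hard problem with a parameter $k$, one hopes for update and query times
that depend arbitrarily on $k$ and at most polylogarithmically on the input size.
Alman, Mnich and Vassilevska Williams~\cite{AMV} achieved this for ten problems.

Their proof follows known static algorithms and keeps the intermediate objects of these
algorithms up to date. Most of the effort goes into this bookkeeping. The kernel for
{\sc $d$-Hitting Set} needs four mutually recursive procedures, and the algorithm for
{\sc Feedback Vertex Set} must undo and redo contractions of trees at every update.
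We show that most of the bookkeeping can be avoided.

\subsection{Prior Work}

Iwata and Oka~\cite{IO} gave earlier dynamic algorithms for {\sc Vertex Cover}, and for
{\sc Feedback Vertex Set} in graphs of bounded degree. Several parts of the theorem
of~\cite{AMV} have since been revisited.

Bannach, Heinrich, Reischuk and Tantau~\cite{BHRT} maintain a kernel with
$\sum_{i\le d}k^i$ sets for {\sc $d$-Hitting Set} in worst-case time $5^d\poly(d)$.
Our kernel has the same size and rests on the same counting argument; see also Fafianie
and Kratsch~\cite{FK}. We accept a worse dependence on $d$ in exchange for a one-step
update rule. That rule extends the mutual selection of edges used by Solomon~\cite{Sol}.

Majewski, Pilipczuk and Soko{\l}owski~\cite{MPS} extend the {\sc Feedback Vertex Set}
algorithm of~\cite{AMV} to monadic second-order properties, and keep its dynamic
contractions. Chen et al.~\cite{Chen}, building on Dvo\v{r}\'ak, Kupec and
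T\r{u}ma~\cite{DKT}, solve {\sc $k$-Path} in amortized time $2^{O(k^2)}$ by maintaining
optimal elimination forests. Korhonen~\cite{Kor} obtains amortized time $2^{O(k)}\log n$
for both problems from his data structure for dynamic treewidth, which also underlies
recent work on long paths with prescribed ends~\cite{Det}. We use none of these data
structures.

\subsection{Our Contributions}

\textbf{Algorithmic Results.}
We reprove the following theorem. Here $DC(n)$ is the update time of a dynamic
connectivity structure that maintains a spanning forest. The choices offered
in~\cite{AMV} are $O(\log n(\log\log n)^2)$ expected amortized, $O(\log^4 n)$ expected
worst case, and $O(\log^2 n/\log\log n)$ deterministic amortized.

\begin{theorem}[{\cite[Theorem 1]{AMV}}]\label{main}
There are fully dynamic algorithms with the bounds below. The last two rows assume that
a solution of size at most $g=g(k)$ exists at all times. The other rows assume nothing
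about the size of a solution.
\begin{center}\small\upshape
\begin{tabular}{@{}lll@{}}
\toprule
Problem & Update time & Query time\\
\midrule
{\sc Vertex Cover} & $O(1)$ amortized or $O(k)$ worst case & $O(1.2738^k)$\\
{\sc Connected Vertex Cover} & $O(k2^k)$ & $O(4^k)$\\
{\sc $d$-Hitting Set} & $O(kd^k)$ expected & $O(k)$\\
 & or $(d!)^d(k+1)^{O(d^2)}$ worst case & $O(d^kd!(k+1)^d)$\\
{\sc Edge Dominating Set} & $O(1)$ & $O(2.2351^k)$\\
{\sc Feedback Vertex Set} & $2^{O(k\log k)}\log^{O(1)}n$ amortized & $O(k)$\\
{\sc Max Leaf Spanning Tree} & $O(3.72^k+k^5\log n+DC(n))$ amortized & tree kept in memory\\
{\sc Dense Subgraph}, degree $\le\Delta$ & $2^{O(k\Delta)}DC(n)$ & $2^{O(k\Delta)}\log n$\\
{\sc Undirected $k$-Path} & $k!\,2^{O(k)}DC(n)$ & $k!\,2^{O(k)}\log n$\\
{\sc Edge Clique Cover} & $O(4^{g})$ & $2^{2^{O(k)}}+O(2^{4g})$\\
{\sc Point/Line Cover} (both forms) & $O(g^3)$ & $O(g^{2g+2})$\\
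\bottomrule
\end{tabular}
\end{center}
\end{theorem}

\noindent\textbf{Discussion of the Algorithmic Results.}
The main simplifications concern the hitting set kernel, {\sc Feedback Vertex Set},
{\sc Max Leaf Spanning Tree} and {\sc Dense Subgraph}. The kernel also replaces the
separate kernels of~\cite{AMV} for the three covering problems in graphs. The randomized
branching tree and the algorithm for {\sc Edge Clique Cover} were already simple. They
are due to~\cite{AMV}, and we include short proofs for completeness. The algorithm for
{\sc Point Line Cover} is a variant of theirs that never reinserts points.

The one problem on which our argument is longer than the original is {\sc $k$-Path}, and
there it proves more. For this problem and for {\sc Dense Subgraph}, the proofs
in~\cite{AMV} update connectivity structures for every member of a hash family whose size
grows like $\log n$. As written, they give update times larger than the stated ones by a
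factor of $\log n$. We prove the stated bounds, for all three choices of $DC(n)$.

\medskip\noindent\textbf{Preliminaries.}
Graphs are simple, have the fixed vertex set $\{1,\dots,n\}$, and change by edge
insertions and deletions. Instances start empty, and initialization is not counted.
We assume $k,g\ge1$ and $d,\Delta\ge2$; smaller values are trivial or follow by padding.
As in~\cite{AMV}, tables may be indexed by tuples of vertices or elements. A trie of lazily
initialized arrays does this deterministically, in time linear in the length of the
tuple. In particular, we can test adjacency, and delete a given item from a doubly linked
list, in constant time. Time bounds are deterministic and worst case unless stated
otherwise. The results we cite are collected in Section~\ref{sec:tools}.

\section{Overview of the Algorithmic Techniques}

\textbf{Kernels from capacities.}
Every subset of the universe accepts a bounded number of the sets that contain it. A set
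survives if all its subsets accept it, and a subset that runs out of capacity enters the
family itself. Subsets decide independently, one size at a time, so changes travel in one
direction only.

\medskip\noindent\textbf{Branching trees with lifetimes.}
As in~\cite{AMV}, we find feedback vertex sets by branching on vertices of high degree and
rebuilding periodically. The new point is the choice of measure. In a graph of cycle
rank $\mu$, a branching set can be computed in time nearly linear in $\mu$, and it stays
valid for about $\mu/2$ updates. In between, a node of the branching tree only records
the changed edges.

\medskip\noindent\textbf{Repair by depth-first search.}
In a graph without long paths, depth-first search yields an elimination order of small
width~\cite{Bod}. As in~\cite{DKT,Chen}, we rebuild only the top of this order after an
update. We do not try to keep it optimal, but simply search again. The new search tree has
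degree $O(k^2)$ and no long path, and so it is small.

\section{Hitting Set-like problems}

\subsection{$d$-Hitting Set}

\problem{$d$-Hitting Set}{$k,d$}{A family $\F$ of $d$-element sets, under insertions and
deletions of sets.}{Report at most $k$ elements that meet every member of $\F$.}

\subsubsection{Dynamic kernel}

Put $c_d=1$ and $c_i=kc_{i+1}+1$, and let $\F_d=\F$. For $i=d-1,\dots,0$ we derive $\F_i$
from $\F_{i+1}$. Every $i$-element set $Y$ \emph{accepts} $kc_{i+1}$ of the members of
$\F_{i+1}$ that contain it, or all of them if there are fewer. The others \emph{wait}
at $Y$. The family $\F_i$ consists of the members of $\F_{i+1}$ that wait at no
$i$-element set, together with the $i$-element sets at which some member waits.

\begin{lemma}\label{kernel}
The family $\F_0$ has at most $\sum_{j\le d}k^j$ members, and it has the same hitting sets
of size at most $k$ as $\F$. It can be maintained in time $2^{O(d^2)}$ per update.
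\end{lemma}

\begin{proof}
By construction, every $i$-element set $Y$ is contained in at most $c_i$ members of
$\F_i$, namely those it accepts and possibly itself. For $Y=\emptyset$ this is the size
bound.

Every member of $\F_{i+1}$ contains a member of $\F_i$, so a hitting set of $\F_i$ hits
$\F_{i+1}$. Conversely, let $X$ hit $\F_{i+1}$, with $|X|\le k$, and let $Y$ be an
$i$-element set disjoint from $X$. Every member of $\F_{i+1}$ containing $Y$ contains
$Y\cup\{x\}$ for some $x\in X$. There are at most $kc_{i+1}$ such members, so none waits
at $Y$. Thus $Y\notin\F_i$, and $X$ hits $\F_i$.

Each $Y$ keeps a list of accepted sets and a list of waiting sets, and each set counts the
places where it waits. When $S$ enters $\F_{i+1}$, each of its $i$-element subsets accepts
it if there is room. When $S$ leaves, each subset that had accepted it accepts a waiting
set, if there is one. This takes time $O(d2^d)$ and changes at most $1+2\cdot2^d$ members
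of $\F_i$. Over $d$ levels the cost is $2^{O(d^2)}$.
\end{proof}

A query branches on the elements of a member of $\F_0$ that is not yet hit, to depth $k$.
There are $O(d^k)$ nodes, each taking time $O(d(k+1)^d)$. This gives the deterministic
bounds of Theorem~\ref{main}.

\subsubsection{Dynamic branching tree}

A node at depth $i$ lists the members of $\F$ missed by the $i$ elements chosen on the way
to it. If $i<k$ and the list is nonempty, the node has a uniformly random \emph{pivot}
from its list, and one child for each element of the pivot. A solution exists exactly when
some node has an empty list.

An inserted or deleted set $S$ is passed down from the root, updating the lists. Suppose
it reaches a node at depth $i<k$ whose list, counting $S$, has length $L$. An inserted $S$
becomes the pivot with probability $1/L$, and then the subtree is rebuilt. A deleted $S$
causes a rebuild if it was the pivot. Otherwise $S$ goes on to the children whose element
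it misses. The pivot stays uniform in both cases. By induction on the height, the tree is
distributed like a freshly built one, provided the updates do not depend on the random
choices.

So the node is rebuilt with probability $1/L$. A rebuild costs $O(Ld^{k-i})$, since each
of $O(d^{k-i-1})$ inner nodes distributes at most $L$ sets in time $O(d)$ each. Summing
over the at most $d^i$ nodes of each depth gives expected time $O(kd^k)$. After each
update we look for an empty list and record the elements chosen above it. Queries then
take time $O(k)$.

\subsection{Vertex Cover}

\problem{Vertex Cover}{$k$}{A graph $G$.}{Report at most $k$ vertices that meet every edge.}

Lemma~\ref{kernel} with $d=2$ has update time $O(1)$ in the worst case. A query fails if
$\emptyset\in\F_0$. Otherwise it takes all singletons of $\F_0$, and covers the $O(k^2)$
remaining edges using Proposition~\ref{static}(a).

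\subsection{Connected Vertex Cover}

\problem{Connected Vertex Cover}{$k$}{A graph $G$.}{Report a vertex cover of size at most
$k$ that induces a connected subgraph.}

We run the algorithm for {\sc Vertex Cover}, and we file every vertex of degree at most
$k$ under its sorted neighborhood. An update takes time $O(k\log(k+1))$.

A query first obtains a vertex cover $Z$ with $|Z|\le k$, and fails if there is none. We
may assume that $G$ has an edge. As in static algorithms such as~\cite{Cyg}, we try every
$A\subseteq Z$ as the intersection of the solution with $Z$. We skip $A$ if $Z\setminus A$
contains an edge or a vertex of degree above $k$. The solution must contain
$R=N(Z\setminus A)\setminus Z$, and $A\cup R$ is a vertex cover. It remains to connect
$A\cup R$ using the fewest vertices outside $Z\cup R$. These vertices have all their
neighbors in $A$. One candidate for each neighborhood is enough, and we find the
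candidates by $2^{|A|}$ lookups, passing over vertices of $Z$.

If $G[A\cup R]$ is connected, nothing is needed. Otherwise we skip $A$ unless every
component meets $A$, since no candidate is adjacent to $R$. Number the components
$1,\dots,t$, where $t\le|A|$. Represent each candidate by the set of components adjacent
to it, and call the resulting family $\mathcal Q$. Put
\[
\mathcal P_0=\{\{1\}\},\qquad
\mathcal P_{j+1}=\{P\cup Q: P\in\mathcal P_j,\ Q\in\mathcal Q,\ P\cap Q\ne\emptyset\}.
\]
Candidates are pairwise nonadjacent, so the number needed is the least $j$ with
$\{1,\dots,t\}\in\mathcal P_j$. Only $j\le k$ matters. To compute a step, apply
Proposition~\ref{static}(d), for each $i\le t$, to the members that contain $i$. The total
time is $\sum_A2^{|A|}\poly(k)\le3^k\poly(k)=O(4^k)$. For one successful $A$ we trace the
solution back, trying at each step the at most $3^t$ pairs with the required union.

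\subsection{Edge Dominating Set}

\problem{Edge Dominating Set}{$k$}{A graph $G$.}{Report at most $k$ edges whose endpoints
form a vertex cover.}

We run the algorithm for {\sc Vertex Cover} with parameter $2k$. A query obtains a vertex
cover $Z$ with $|Z|\le2k$ in time $O(1.2738^{2k})$, and fails if there is none. Let $G'$
be induced by $Z$ and by $2k+1$ neighbors of each $z\in Z$ (all of them, if there are
fewer). Every edge of $G$ outside $G'$ joins a vertex outside $G'$ to some $z\in Z$ that
has at least $2k+1$ neighbors in $G'$.

The at most $2k$ endpoints of a solution for $G'$ include every such $z$, so it is a
solution for $G$. Conversely, in a solution for $G$, replace each edge outside $G'$ by an
edge of $G'$ at the same $z$. This loses no endpoint in $G'$, and so gives a solution for
$G'$. We finish by applying Proposition~\ref{static}(b) to $G'$, which has $O(k^2)$
vertices.

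\subsection{Point Line Cover}

\problem{Point Line Cover}{$k$}{A set of points in the plane, under insertions and
deletions.}{Report at most $k$ lines that contain all the points.}

Arithmetic on coordinates has unit cost, and deletions are given by pointers. Some lines
are \emph{registered}, and each of them \emph{owns} some of the points on it. A point has
at most one owner, and is \emph{loose} if it has none. We keep three invariants.
\begin{enumerate}
\item A registered line owns more than $g$ points.
\item No loose point lies on a registered line.
\item An unregistered line contains at most $2g+1$ points.
\end{enumerate}
Every cover by at most $g$ lines includes all registered lines. By the promise, there are
at most $g$ registered lines and at most $g(2g+1)$ loose points.

To insert $p$, sort the loose points by direction from $p$. Register every line through
$p$ that contains more than $g$ of them, as their owner, and then make $p$ loose. A line
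through $p$ that stays unregistered contains $p$, at most $g$ formerly loose points, and
at most one point of each formerly registered line. So invariant 3 holds.

To delete $p$, remove it from its list. If its owner is left with $g$ points, unregister
that line and make these points loose. The line has fewer than $g$ further points, one at
most for each other registered line, so invariant 3 holds again. After either update, give
each loose point that lies on a registered line to one such line. The time is $O(g^3)$.

For a query we may assume $k\le g$, since otherwise we can replace $k$ by $g$. We take the
registered lines and cover the loose points by branching, as in~\cite{LM}. Suppose $j$
lines are left. If at most $j$ points remain, we are done. Otherwise two of any $j+1$
points share a line of the solution, and we try all $\binom{j+1}2\le g^2$ pairs. There are
$O(g^{2g})$ nodes, each taking time $O(g^2)$.

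In {\sc Line Point Cover} the input consists of lines, to be hit by $k$ points. The same
proof applies with points and lines exchanged. An insertion sorts the crossings along the
new line, and parallel pairs are ignored in sorting and in branching.

\section{Max Leaf Spanning Tree}

\problem{Max Leaf Spanning Tree}{$k$}{A graph $G$.}{Keep in memory a spanning tree with at
least $k$ leaves, whenever there is one.}

As in~\cite{AMV}, we modify a spanning forest supplied by dynamic connectivity. We observe
that only a few non-tree edges need to be considered, and that any will do. A sharper form
of the following lemma appears in~\cite{DJS}.

\begin{lemma}\label{leaves}
A connected graph with $n$ vertices and $m\ge n+2k^3$ edges has a spanning tree with at
least $k$ leaves.
\end{lemma}

\begin{proof}
Every forest in the graph extends to a spanning tree, and a tree has
$2+\sum_v\max(\deg v-2,0)$ leaves. So a vertex of degree at least $k$ suffices, and so do
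$k$ disjoint copies of $K_{1,3}$. Suppose neither exists. A maximal collection of disjoint
copies covers fewer than $4k$ vertices, and meets the closed neighborhood of every vertex
of degree at least three. There are thus fewer than $4k^2$ such vertices, and
$2(m-n)=\sum_v(\deg v-2)<4k^3$, a contradiction.
\end{proof}

We maintain a spanning forest $T$ in time $O(DC(n))$, with lists of its leaves and of the
non-tree edges. We mirror $T$ in the structure of Proposition~\ref{forest} and in an
output copy. After an update there is nothing more to do if $T$ is disconnected or has at
least $k$ leaves. Otherwise let $H$ consist of $T$ and any $2k^3+1$ non-tree edges, or all
of them if there are fewer. By Lemma~\ref{leaves}, $H$ has a solution exactly when $G$
does.

Let $W$ consist of the leaves of $T$ and the endpoints of the added edges, and compute its
skeleton (Proposition~\ref{skeleton}). This splits $T$ into $O(k^3)$ paths whose inner
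vertices have degree two in $H$. Using \texttt{next}, shorten each path that has more than
two inner vertices to one with exactly two. Call the result $H'$. A spanning tree omits at
most one edge of each path. Its number of leaves is unaffected by the shortening, as long
as we preserve whether the omitted edge is first, last or in between. So it suffices to
solve $H'$, by Proposition~\ref{static}(c).

The resulting spanning tree of $H$ differs from $T$ in $O(k^3)$ edges. We write these
changes into the output copy and undo them at the next update. The extra time is
$3.4575^k\poly(k)+O(k^4\log n)$, which is within the bound.

\section{Undirected $k$-Path}

\problem{Undirected $k$-Path}{$k$}{A graph $G$.}{Decide whether $G$ has a $k$-path, that
is, a path on $k$ vertices.}

Assume $k\ge2$. Call a graph \emph{short} if deleting at most one edge leaves it without a
$k$-path. Every path in a short graph has at most $2k-2$ vertices.

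\begin{lemma}\label{short}
In a dynamic graph $H$ that is always short, we can maintain a $k$-path, or the fact that
none exists, in time $k!\,2^{O(k)}\log n$ per update.
\end{lemma}

To deduce the bound for $G$, we partition its edges into \emph{stored} $k$-paths and a
graph $H$ with no $k$-path. Then $G$ has a $k$-path exactly when some path is stored. A new
edge goes into $H$. If a $k$-path appears, it uses that edge; we remove its edges from $H$
and store it. An edge of $H$ is deleted directly. To delete an edge of a stored path, we
discard the path and insert its other edges one by one. Throughout, $H$ is short, and each
update of $G$ causes $O(k^2)$ updates of $H$. This packing takes the place of the postponed
insertions of Eppstein et al.~\cite{EGIS}, which would give only an amortized bound. Since
$DC(n)\ge\log n$, it remains to prove Lemma~\ref{short}.

\subsection{Eliminating vertices}

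We use color-coding~\cite{AYZ}, with the family of Proposition~\ref{static}(e) for $2k$
colors. Each vertex of $H$ is \emph{active} or \emph{eliminated}. Two dummy vertices $s,t$
outside $H$ are adjacent to all vertices of $H$ and are never eliminated.

A \emph{bridge} is a path with two distinct non-eliminated ends whose inner vertices, if
any, are all eliminated. It has \emph{type} $(h,\Gamma)$ if the coloring $h$ maps its inner
vertices bijectively onto $\Gamma$. Every bridge has a type, because $H$ is short. For
every pair of ends $a,b$ and every type, we keep a list $L(a,b,h,\Gamma)$ of bridges of
that type, which is nonempty whenever such a bridge exists. Two active vertices are
\emph{linked} if a bridge joins them, and we keep adjacency lists for this relation.

\medskip\noindent\textbf{Elimination.}
When $w$ is eliminated, let $C(w)$ be its component among the eliminated vertices. Let
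$\partial w$ be the neighborhood of $C(w)$ in $H$, which is the set of vertices that were
linked to $w$. We record $\partial w$, and we will always have $|\partial w|<2k$.
Consider all distinct $a,b\in\partial w\cup\{s,t\}$, all $h$, and all disjoint
$\Gamma_1,\Gamma_2$ avoiding $h(w)$. If $L(a,w,h,\Gamma_1)$ and $L(w,b,h,\Gamma_2)$ are
nonempty, join their first members and add the result to
$L(a,b,h,\Gamma_1\cup\Gamma_2\cup\{h(w)\})$. Every new bridge splits at $w$ into two old
ones, so the lists remain correct. The old lists at $w$ are set aside unchanged.

\medskip\noindent\textbf{Restoration.}
Suppose all of $\partial w$ is active. Then no later elimination still in force involves
$C(w)$, or has read a list to which $w$ contributed. We may therefore regard the
elimination of $w$ as the latest one, and \emph{restore} $w$ by undoing it. Elimination
and restoration take time $2^{O(k)}\log n$.

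The procedure $\mathtt{EXPOSE}(z)$ does nothing if $z$ is active. Otherwise it exposes
every vertex of $\partial z$ and then restores $z$. An eliminated $y\in\partial z$ was
eliminated after $z$, so $C(y)\supsetneq C(z)$. Hence the recursion ends, and
\begin{equation}\label{exp}
\text{every vertex $y$ restored by $\mathtt{EXPOSE}(z)$ has $z\in C(y)$.}
\end{equation}
Changing an edge between active vertices affects only the bridge formed by that edge.
Between updates, all vertices of $H$ are eliminated. A $k$-path can then be read from any
nonempty list $L(s,t,h,\Gamma)$ with $|\Gamma|=k$, and there is none if all these lists
are empty.

\subsection{Repairing the order}

To update the edge $uv$, expose $u$ and $v$, change the edge, and call
$\mathtt{VISIT}(u)$. If $v$ is still active, call $\mathtt{VISIT}(v)$.

\medskip\noindent\textbf{Procedure $\mathtt{VISIT}(x)$.}
Push $x$ on a stack. While $x$ is linked to a vertex $y$ outside the stack, let $x'$ be
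the vertex after $x$ on a listed bridge to $y$, and call $\mathtt{EXPOSE}(x')$ and
$\mathtt{VISIT}(x')$. Finally, eliminate $x$ and pop it.

\begin{proof}[Proof of Lemma~\ref{short}]
The stack is a path of $H$, and it contains $\partial x$ when $x$ is eliminated. So
$|\partial x|\le2k-3$.

Suppose $\mathtt{VISIT}(x)$ is called with stack $S$, and let $U$ be the component of
$H-S$ containing $x$. By~\eqref{exp}, the call touches only vertices of $U$. At its end
$\partial x\subseteq S$, so $C(x)=U$ and all of $U$ is eliminated. The caller never enters
$U$ again, as $U$ has no active vertex $y$ left. It follows that no vertex is visited
twice, and that the children of a vertex lie in distinct components of the graph minus the
stack. Every restored vertex lies in the component of $u$ or of $v$, so it is visited and
eliminated again. The update therefore takes time $2^{O(k)}\log n$ per visited vertex.

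We next bound the number of children of a vertex $x$. Write $C_0$ and $\partial_0$ for the
values before the update, and let $S$ be the stack with $x$ on top. We claim that every
component $U$ of $H-S$ entered from $x$ meets
\[
\{u,v\}\cup\bigcup_{r\in S}\partial_0r .
\]
Assume $u,v\notin U$, and let $y\in U$ be the active vertex that led the search into $U$.
It was restored by an earlier $\mathtt{EXPOSE}(z)$, where $z$ is $u$, $v$ or a visited
vertex. By~\eqref{exp}, $z\in C_0(y)$. Visited vertices lie on the stack or in wholly
eliminated components of $H-S$, so $z\notin U$.

Follow a path of the old graph from $y$ to $z$ inside $C_0(y)$, up to its first vertex $r$
outside $U$. These edges still exist, because $U$ avoids $u$ and $v$. Hence $r\in S$. Since
$r\in C_0(y)\setminus\{y\}$, the vertex $r$ was eliminated before $y$ in the old order,
and so $y\notin C_0(r)$. The path thus enters $C_0(r)$ from a vertex of $\partial_0r$.
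That vertex precedes $r$ and therefore lies in $U$, which proves the claim.

So $x$ has at most $2+(2k-2)(2k-3)<4k^2$ children. The search forest is a subgraph of the
short graph $H$. Removing at most one edge splits it into at most three trees with no
$k$-path. Each has radius at most $k/2$ and maximum degree at most $4k^2$. Hence
$O((4k^2)^{k/2})=O((2k)^k)=k!\,2^{O(k)}$ vertices are visited.
\end{proof}

\section{Dense Subgraph in Bounded-Degree Graphs}

\problem{Dense Subgraph}{$k$}{A graph $G$ of maximum degree at most $\Delta$, with
$n\ge k$.}{Report $k$ vertices that induce as many edges as possible.}

We work directly with connected sets, as is done for the static problem in~\cite{KS}.
A \emph{piece} is a connected set of at most $k$ vertices. A vertex lies in at most
$\Delta^{2t}$ pieces of size $t$, since each is traced by a walk of length $2(t-1)$ from
it. We keep all pieces in lists indexed by size and number of induced edges. When $uv$
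changes, we unfile the old pieces containing $u$ and file the new ones, in time
$\Delta^{O(k)}$.

A query looks for disjoint pieces of total size $k$ with the largest total number of
induced edges. Their union is optimal, because the components of an optimal set are one
such choice. Let $X$ be the union of the pieces chosen so far. For each $s\le k-|X|$, find
a piece $C_s$ with the most edges among those of size $s$ that avoid $X$, if there is one.
A scan of the lists skips only $\Delta^{O(k)}$ pieces.

Take an optimal completion of the current choice, and let $s$ be the size of its smallest
piece. If none of its pieces meets $C_s$, we can replace that piece by $C_s$. So some
optimal completion has a piece $D$ that meets $C_s$ for some $s\le|D|$. We branch on all
such $D$ that avoid $X$ and have size at most $k-|X|$. At most
$t^2\Delta^{2t}\le(2\Delta)^{2t}$ of them have size $t$. The sizes along a branch form one
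of at most $2^k$ sequences with sum $k$, so there are at most $2^k(2\Delta)^{2k}$ leaves.
Both updates and queries take time $\Delta^{O(k)}\le2^{O(k\Delta)}$.

\section{Edge Clique Cover}

\problem{Edge Clique Cover}{$k$}{A graph $G$.}{Report at most $k$ cliques that together
contain every edge.}

We partition the non-isolated vertices into classes with equal closed neighborhoods, and
keep a representative of each class. Non-isolated vertices that lie in the same cliques of
a cover belong to the same class. So a cover by $j$ cliques allows at most $2^j$
classes~\cite{Gya}, and there are always at most $2^g$.

An update of $uv$ changes only $N[u]$ and $N[v]$. We remove $u$ and $v$ from their classes,
and reinsert each of them if it is not isolated. Every closed neighborhood contains all or
none of each remaining class. Two closed neighborhoods can therefore be compared on $u$,
$v$ and the representatives alone, in time $O(2^g)$. Comparing with every class takes time
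$O(4^g)$.

A query fails if there are more than $2^k$ classes. Otherwise it tries all $k$-tuples of
cliques on the representatives, in time $2^{2^{O(k)}}$, seeking one that covers every
representative and every edge between representatives. A cover of $G$ restricts to such a
tuple, and such a tuple expands to a cover of $G$. As in~\cite{AMV}, each clique is
reported as a list of classes.

\section{Undirected Feedback Vertex Set}

\problem{Feedback Vertex Set}{$k$}{A graph $G$.}{Report at most $k$ vertices that meet
every cycle.}

The \emph{cycle rank} of a graph is the number of edges outside a spanning forest. It
depends only on the set of cycles, and deleting an edge lowers it by at most one.

\subsection{Building a node}

A node of our branching tree stores a set $X$ of at most $k$ vertices, a forest
$T\subseteq G$, and a list $N$ of other edges of $G$. The invariant is that every edge of
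$G-X$ lies in $T$ or in $N$. We allow $T$ to contain edges at $X$, so a child can start
from a copy of its parent's forest. Forests are stored with cheap copying, as in
Proposition~\ref{forest}. The root has $X=\emptyset$. A node is \emph{built} in three steps.

\begin{enumerate}
\item Process each $uv\in N$ by the first rule that applies. If it has an endpoint in $X$,
discard it. If $u$ and $v$ lie in different trees, move it to $T$. If the path from $u$ to
$v$ in $T$ passes through some $x\in X$, cut an edge of that path at $x$, and move $uv$ to
$T$. Otherwise leave it in $N$.

Paths that avoid $X$ are never cut. So afterwards $T-X$ is a spanning forest of $G-X$ with
non-tree edges $N$, and $\mu:=|N|$ is the cycle rank of $G-X$.

\item Let $W$ be the set of endpoints of $N$. Compute its skeleton
(Proposition~\ref{skeleton}) and add the edges of $N$, obtaining a multigraph $M$ with at
most $4\mu$ vertices and $5\mu$ edges. Let $B$ consist of the $20k$ vertices of
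$V(M)\setminus X$ of largest degree in $M$, or all of them if there are fewer.

\item Give the node the \emph{lifetime} $\tau=\lceil\mu/2\rceil$ if $\mu>4k$, and $\tau=1$
otherwise. If $\mu=0$, the node is \emph{accepting}. If $\mu>0$ and $|X|<k$, build a child
for each $b\in B$, starting from $X\cup\{b\}$ and copies of $T$ and $N$.
\end{enumerate}

\begin{lemma}\label{life}
Suppose a node was built with $\mu>0$, and fewer than $\tau$ updates have happened since.
Then $G-X$ has a cycle. If $G-X$ has a feedback vertex set of size $j\le k$, then it has
one of size at most $j$ that meets $B$.
\end{lemma}

\begin{proof}
Let $K$ be the subgraph $T[W]\cup N$ at the time of building. It is a subdivision of $M$.
It contains every cycle that $G-X$ had then, because such a cycle consists of edges of $N$
and paths of $T$ between vertices of $W$. Hence $K-X$ has cycle rank $\mu$.

If $\mu\le4k$, then $G$ has not changed, and $B=V(M)\setminus X$. Take a vertex $z$ of the
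feedback vertex set that lies on a cycle of $G-X$. If $z\notin B$, it subdivides an edge of
$M$. Every cycle of $G-X$ through $z$ contains both ends of that edge. These ends are thus
in $B$, and either can replace $z$.

If $\mu>4k$, every vertex outside $B\cup X$ has degree at most
$\max\{2,10\mu/(20k)\}=\mu/(2k)$ in $K$. Deleting up to $k$ such vertices from $K-X$ leaves
cycle rank at least $\mu/2$. Fewer than $\mu/2$ edges have been deleted since the building,
so a cycle survives. Thus no set of at most $k$ vertices avoiding $B$, not even the empty
set, is a feedback vertex set of $G-X$.
\end{proof}

\subsection{Handling updates}

An update is applied at every node. An inserted edge is appended to $N$, and a deleted edge
is removed from $T$ or $N$ if it is there. Then, from the root down, every node that has
now seen $\tau$ updates since it was built is built again, with a new subtree.

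An accepting node has lifetime one, so its set $X$ is a feedback vertex set of the current
graph. Conversely, suppose that the set $X$ of a non-accepting node extends to a solution.
By Lemma~\ref{life}, $|X|<k$, and the set of some child also extends to a solution. So an
accepting node exists whenever a solution does. We keep a pointer to one, and queries take
time $O(k)$.

The tree has at most $Q=2(20k)^k$ nodes. Building a single node from a list of length
$\ell$ takes time $O(k(\ell+1)\log^3n)$, and lists do not grow on the way down. When a
node's lifetime ends, its list has length at most $\mu+\tau=O(k\tau)$. Rebuilding its
subtree therefore costs $O(Qk^2\tau\log^3n)$, which we charge evenly to the $\tau$ updates
of that lifetime. Each update is charged by at most $Q$ nodes. The amortized update time is
$O(Q^2k^2\log^3n)=2^{O(k\log k)}\log^3n$. This completes the proof of Theorem~\ref{main}.

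\section{Algorithms from Prior Work}\label{sec:tools}

\subsection{Static Algorithms}

\begin{proposition}\label{static}
The following can be computed deterministically.
\begin{enumerate}
\item[(a)] A vertex cover of size at most $k$, if one exists, in time
$O(1.2738^k+kn)$~\cite{CKX}.
\item[(b)] An edge dominating set of size at most $k$, if one exists, in time
$2.2351^k\poly(n)$~\cite{IN}.
\item[(c)] A spanning tree with at least $k$ leaves, if one exists, in time
$3.4575^k\poly(n)$~\cite{BF}.
\item[(d)] The family $\{P\cup Q:P\in\mathcal P,\ Q\in\mathcal Q\}$, given families
$\mathcal P,\mathcal Q$ of subsets of $\{1,\dots,t\}$, in time $2^t\poly(t)$~\cite{BHKK}.
\item[(e)] A family of $2^{O(q)}\log n$ maps $\{1,\dots,n\}\to\{1,\dots,q\}$ such that
every set of size at most $q$ is mapped injectively by one of them, in time
$2^{O(q)}n\log n$~\cite{NSS}.
\end{enumerate}
\end{proposition}

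In (b) we read the base as a branching number rounded upward, so that it absorbs a factor
$\poly(k)$. The bound for {\sc Edge Dominating Set} in~\cite{AMV}, which applies the same
algorithm to a kernel of the same order, depends on the same reading.

\subsection{Dynamic Trees}

\begin{proposition}[\cite{AHLT}]\label{forest}
A forest can be stored in linear space so that each of the following takes worst-case time
$O(\log n)$: linking two trees, cutting an edge, identifying the tree of a vertex, finding
the vertex $\mathtt{next}(a,b)$ after $a$ on the path to $b$, and finding the vertex
$\mathtt{meet}(a,b,c)$ common to the three paths between $a$, $b$ and $c$.
\end{proposition}

Note that $x$ lies on the path from $a$ to $b$ exactly when all three are in one tree and
$\mathtt{meet}(a,b,x)=x$. To allow cheap copying, keep the memory of the structure in the
leaves of a balanced binary tree, and copy the path from the root at each write, as is
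standard for persistent structures~\cite{DSST}. A forest is then copied in constant time,
and each operation takes time $O(\log^2n)$.

For a vertex set $W$ of a forest $T$, let $T[W]$ be the union of $W$ and all paths of $T$
between vertices of $W$. The \emph{skeleton} of $W$ is obtained from $T[W]$ by suppressing
the degree-two vertices outside $W$. The following construction is folklore.

\begin{proposition}\label{skeleton}
The skeleton has at most $2|W|$ vertices and can be computed with $O(|W|\log(|W|+1))$
forest operations.
\end{proposition}

\begin{proof}
Treat each tree separately, rooted at some $r\in W$. The nearest common ancestor of $a$ and
$b$ is $z=\mathtt{meet}(r,a,b)$. Consider the preorder in which children are taken by name.
If $z\in\{a,b\}$ then $z$ comes first, and otherwise we compare $a$ and $b$ by comparing
the names of $\mathtt{next}(z,a)$ and $\mathtt{next}(z,b)$. Sort $W$ in this order and add
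the nearest common ancestors of consecutive vertices. This adds every vertex with two or
more children in $T[W]$, and so gives the vertex set of the skeleton. Sort again. The
parent of each vertex in the skeleton is its nearest common ancestor with its predecessor.
\end{proof}

\subsection{Dynamic Connectivity}

Only {\sc Max Leaf Spanning Tree} uses dynamic connectivity. Its bound is amortized, so the
two amortized choices of $DC(n)$~\cite{HHKP,WN} suffice, both being below the third. We use
them as in~\cite{AMV}, to maintain a spanning forest that changes by $O(1)$ edges per
update.

\section{Conclusion}

We have proved the algorithmic theorem of~\cite{AMV} without maintaining contracted graphs
and without cyclic dependencies inside a kernel. Two questions remain. Our algorithm for
{\sc Feedback Vertex Set} is amortized only because of its rebuilds; can they be spread
over the lifetime of a node? For {\sc $k$-Path}, the factor $\log n$ comes only from the
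hash family; can it be removed while keeping worst-case time $k!\,2^{O(k)}$?

\begin{thebibliography}{99}\small
\bibitem{AMV} J.~Alman, M.~Mnich, V.~Vassilevska Williams. Dynamic parameterized problems
and algorithms. ICALP 2017; arXiv:1707.00362.
\bibitem{AYZ} N.~Alon, R.~Yuster, U.~Zwick. Color-coding. \emph{J. ACM} 42, 1995.
\bibitem{AHLT} S.~Alstrup, J.~Holm, K.~de Lichtenberg, M.~Thorup. Maintaining information
in fully dynamic trees with top trees. \emph{ACM Trans. Algorithms} 1, 2005.
\bibitem{BHRT} M.~Bannach, Z.~Heinrich, R.~Reischuk, T.~Tantau. Dynamic kernels for hitting
sets and set packing. IPEC 2021.
\bibitem{BF} D.~Binkele-Raible, H.~Fernau. A parameterized measure-and-conquer analysis for
finding a $k$-leaf spanning tree in an undirected graph. \emph{DMTCS} 16, 2014.
\bibitem{BHKK} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, M.~Koivisto. Fourier meets M\"obius:
fast subset convolution. STOC 2007.
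\bibitem{Bod} H.~L. Bodlaender. On linear time minor tests with depth-first search.
\emph{J. Algorithms} 14, 1993.
\bibitem{Chen} J.~Chen, W.~Czerwi\'nski, Y.~Disser, A.~E. Feldmann, D.~Hermelin, W.~Nadara,
Ma.~Pilipczuk, Mi.~Pilipczuk, M.~Sorge, B.~Wr\'oblewski, A.~Zych-Pawlewicz. Efficient fully
dynamic elimination forests with applications to detecting long paths and cycles. SODA 2021.
\bibitem{CKX} J.~Chen, I.~A. Kanj, G.~Xia. Improved upper bounds for vertex cover.
\emph{Theor. Comput. Sci.} 411, 2010.
\bibitem{Cyg} M.~Cygan. Deterministic parameterized connected vertex cover. SWAT 2012.
\bibitem{Det} D.~Dadush, M.~Pilipczuk, A.~Reinald, M.~Soko{\l}owski, M.~W{\l}odarczyk.
Dynamic detours. arXiv:2605.03225, 2026.
\bibitem{DJS} G.~Ding, T.~Johnson, P.~Seymour. Spanning trees with many leaves.
\emph{J. Graph Theory} 37, 2001.
\bibitem{DSST} J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, R.~E. Tarjan. Making data
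structures persistent. \emph{J. Comput. Syst. Sci.} 38, 1989.
\bibitem{DKT} Z.~Dvo\v{r}\'ak, M.~Kupec, V.~T\r{u}ma. A dynamic data structure for MSO
properties in graphs with bounded tree-depth. ESA 2014.
\bibitem{EGIS} D.~Eppstein, Z.~Galil, G.~F. Italiano, T.~H. Spencer. Separator based
sparsification I. \emph{J. Comput. Syst. Sci.} 52, 1996.
\bibitem{FK} S.~Fafianie, S.~Kratsch. A shortcut to (sun)flowers: kernels in logarithmic
space or linear time. MFCS 2015.
\bibitem{Gya} A.~Gy\'arf\'as. A simple lower bound on edge coverings by cliques.
\emph{Discrete Math.} 85, 1990.
\bibitem{HHKP} S.-E. Huang, D.~Huang, T.~Kopelowitz, S.~Pettie. Fully dynamic connectivity
in $O(\log n(\log\log n)^2)$ amortized expected time. SODA 2017.
\bibitem{IN} K.~Iwaide, H.~Nagamochi. An improved algorithm for parameterized edge
dominating set problem. \emph{J. Graph Algorithms Appl.} 20, 2016.
\bibitem{IO} Y.~Iwata, K.~Oka. Fast dynamic graph algorithms for parameterized problems.
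SWAT 2014.
\bibitem{KS} C.~Komusiewicz, M.~Sorge. An algorithmic framework for fixed-cardinality
optimization in sparse graphs applied to dense subgraph problems. \emph{Discrete Appl.
Math.} 193, 2015.
\bibitem{Kor} T.~Korhonen. Dynamic treewidth in logarithmic time. arXiv:2504.02790, 2025.
\bibitem{LM} S.~Langerman, P.~Morin. Covering things with things. \emph{Discrete Comput.
Geom.} 33, 2005.
\bibitem{MPS} K.~Majewski, M.~Pilipczuk, M.~Soko{\l}owski. Maintaining $\mathsf{CMSO}_2$
properties on dynamic structures with bounded feedback vertex number. STACS 2023.
\bibitem{NSS} M.~Naor, L.~J. Schulman, A.~Srinivasan. Splitters and near-optimal
derandomization. FOCS 1995.
\bibitem{Sol} S.~Solomon. Local algorithms for bounded degree sparsifiers in sparse graphs.
ITCS 2018.
\bibitem{WN} C.~Wulff-Nilsen. Faster deterministic fully-dynamic graph connectivity.
SODA 2013.
\end{thebibliography}
\end{document}
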